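\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\C}{{\bf C}}
\newcommand{\cauchy}{{\cal C}}
\newcommand{\beur}{{\cal B}}
\newcommand{\scat}{{\cal S}}
\newcommand{\filt}{{\cal F}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\providecommand{\qed}{\vrule height 6pt depth 0pt width 3 pt}
\newenvironment{proof}[1][Proof]{\begin{trivlist}\item[\hskip \labelsep
{\it #1. }]}{\hfill \qed \goodbreak \end{trivlist}}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\begin{document}
\title{Failure of the Plancherel and inversion theorems for a scattering map on continuous conductivities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

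\begin{abstract}
We study the nonlinear Fourier transform of the inverse conductivity problem in the plane. For a generic continuous conductivity, we show that the Plancherel integral of the transform is infinite and that the $\dbar$ reconstruction diverges at every point of the domain. The divergence occurs for all compactly supported low-pass filters, however smooth, and at any prescribed rate below the trivial upper bound.
\end{abstract}

\section{Introduction}

The scattering map for the $\dbar$ system in the plane is a nonlinear version of the Fourier transform. It linearizes the Davey-Stewartson II equation, and it underlies the solutions of the inverse conductivity problem given by Nachman \cite{N}, Brown and Uhlmann \cite{BU}, and Astala and P\"aiv\"arinta \cite{AP}. We ask whether the map still behaves like the Fourier transform when the conductivity is rough.

For square integrable potentials the analogy is very close. Beals and Coifman \cite{BC} and Sung \cite{Su} proved the inversion and Plancherel theorems in the Schwartz class. Brown \cite{B} treated small potentials in $L^2$. Perry \cite{P}, Astala, Faraco, and Rogers \cite{AFR}, and Brown, Ott, and Perry \cite{BOP} treated large potentials in weighted Sobolev spaces. The last of these papers, which is our starting point, shows that the map exchanges fractional smoothness and decay. Nachman, Regev, and Tataru \cite{NRT} then proved that the map is a norm-preserving diffeomorphism of $L^2$.

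These results concern conductivities with one derivative. Astala and P\"aiv\"arinta define the transform for every conductivity that is bounded above and below. The $\dbar$ method of electrical impedance tomography cuts off this transform at frequency $R$ and inverts the result. Knudsen, Lassas, Mueller, and Siltanen \cite{KLMS} proved convergence as $R\to\infty$ for twice differentiable conductivities. Astala, P\"aiv\"arinta, Reyes, and Siltanen \cite{APRS} found numerical evidence of convergence for piecewise constant ones, and noted that no theory was available for bounded conductivities. The convergence question for this class is posed by Lytle, Perry, and Siltanen \cite{LPS}. We show that pointwise convergence, convergence in norm, and the Plancherel inequality all fail, even for continuous conductivities that are arbitrarily close to one.

We now give the definitions. Put $e_k(x)=\exp(\bar k\bar x-kx)$ and let $D(x,r)$ denote an open disc. For a Schwartz function $q$, let $\mu_1(x,k)$ and $\mu_2(x,k)$ solve
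\begin{equation}\label{system}
\dbar\mu_1=e_kq\,\bar\mu_2,\qquad \dbar\mu_2=e_kq\,\bar\mu_1,\qquad \lim_{x\to\infty}(\mu_1,\mu_2)=(1,0).
\end{equation}
The scattering map is $\scat(q)(k)=\lim_{x\to\infty}x\mu_2(x,k)$. In the notation of \cite{BOP}, $\scat(q)=\frac12{\cal R}(2q)$.

Write a conductivity as $\sigma=e^{2u}$, where $u$ is real, bounded, and compactly supported. Let $J$ be rotation by $\pi/2$. By \cite[Theorem 4.2]{AP}, for each real $\theta$ there is a unique $f_\theta\in H^1_{loc}$ with
\begin{equation}\label{cgo}
\nabla\im f_\theta=J\sigma\nabla\re f_\theta,\qquad
e^{-kx}f_\theta=e^{i\theta}+\frac{e^{i\theta}a(k)+e^{-i\theta}s_u(k)}{x}+O(|x|^{-2}).
\end{equation}
The coefficient $s_u$ is the scattering transform of $\sigma$, and it is determined by boundary measurements. The transform $\tau(k)$ of \cite{AP} is $\overline{s_u(ik)}$. If $u$ is smooth, then $\psi=e^u\re f_\theta+ie^{-u}\im f_\theta$ solves $\dbar\psi=(\dbar u)\bar\psi$, and hence $s_u=\scat(\dbar u)$. The linearization of $s_u$ is $-\bar k\hat u(k)$, where $\hat u=\pi^{-1}\int e_ku\,dx$. Thus the counterpart of $\|u\|_{L^2}^2$ is $\int|s_u|^2|k|^{-2}\,dk$.

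A {\em filter} is a bounded, measurable, real, even function $\chi$ with compact support and with $\lim_{k\to0}\chi(k)=1$. The $\dbar$ reconstruction is $\sigma_{\chi,R}=\exp(2u_{\chi,R})$, where
\begin{equation}\label{method}
\frac{\partial n}{\partial\bar k}=\chi(k/R)\,\overline{s_u(k)}\,e_k(x)\,\bar n,\qquad
\lim_{k\to\infty}n=1,\qquad u_{\chi,R}(x)=\log n(x,0).
\end{equation}
We will see that $n(x,0)>0$. When $\chi$ is the indicator function of the unit disc, this is the method of \cite{APRS}. The linearization of $u_{\chi,R}$ is the inverse Fourier transform of $\chi(\cdot/R)\hat u$. For smooth $\chi$ and continuous $u$, this linearization converges to $u$ uniformly.

Let $\Omega$ be a non-empty bounded open set. We write $C_0(\Omega)$ for the real continuous functions on $\C$ that vanish outside $\Omega$, with the uniform norm.

\begin{theorem}\label{main}
Let $\omega$ be a positive function with $\omega(R)/R\to0$ as $R\to\infty$. Every $u$ in a residual subset of $C_0(\Omega)$ has the following properties.

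a) We have $\displaystyle\int_{|k|>1}|s_u(k)|^2|k|^{-2}\,dk=\infty$.

b) For every filter $\chi$ and every $x\in\Omega$,
$$
\limsup_{R\to\infty}\frac{u_{\chi,R}(x)}{\omega(R)}=+\infty,\qquad
\liminf_{R\to\infty}\frac{u_{\chi,R}(x)}{\omega(R)}=-\infty .
$$

c) For every filter $\chi$, every non-empty open set $U\subset\Omega$, and both signs,
$$
\limsup_{R\to\infty}\frac1{\omega(R)}\int_U(\pm u_{\chi,R})_+\,dx=\infty .
$$
\end{theorem}

The condition on $\omega$ is sharp. Indeed, $s_u$ is bounded, so that (\ref{similar}) below gives $|u_{\chi,R}|\le CR$. Our second result shows that divergence in norm persists for conductivities with any amount of smoothness less than one derivative.

\begin{theorem}\label{sobolev}
Let $0<\alpha<1$ and let $X_\alpha$ be the closure of the real functions in $C_c^\infty(\Omega)$ in the norm $\|u\|_{L^\infty}+\|u\|_{H^\alpha}$. For every $u$ in a residual subset of $X_\alpha$, every filter $\chi$, every non-empty open set $U\subset\Omega$, and every $p\ne0$,
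$$
\limsup_{R\to\infty}\int_U\sigma_{\chi,R}^{\,p}\,dx=\infty .
$$
If $\alpha<1/2$, we also have $\limsup_{R\to\infty}\|u_{\chi,R}\|_{L^2(U)}=\infty$.
\end{theorem}

For $\alpha=1$, in contrast, the theorem of \cite{NRT} gives $\nabla u_{\chi,R}\to\nabla u$ in $L^2$. The discs on which we make $u_{\chi,R}$ large shrink as $R$ grows, and we make no assertion about convergence in measure or in the sense of homogenization.

Part b) of Theorem \ref{main} resembles Kolmogorov's everywhere divergent Fourier series. For the nonlinear Fourier transform in one dimension, Denisov \cite{D} has shown that pointwise divergence can occur with square summable data. Our results hold for continuous functions and smooth filters, where the linear theory has no divergence at all.

The proof combines three nonlinear effects. First, scattering data on a ring $|k|\approx\rho$ produce a conductivity of size $e^{c\rho}$ on a fixed disc. Second, suitable data at higher frequencies disperse this peak and leave a conductivity that is uniformly close to one. A filter removes the added data, and the peak returns. Third, fine oscillations in $\sigma$ act on lower frequencies as a quasiconformal change of variables. Because the Beurling transform is unbounded on $L^1$, such changes of variables let us store peaks of arbitrarily large total area in disjoint parts of $\Omega$.

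Section \ref{compare} contains the tools we use to compare solutions. The first two effects are established in sections \ref{ring} and \ref{hide}. In section \ref{fill} we prove the theorems, using a geometric lemma whose proof is given in the appendix.

\section{Comparing scattering solutions}\label{compare}

We let $\cauchy f=(\pi z)^{-1}*f$ and $I_1f=(\pi|z|)^{-1}*f$. The Beurling transform $\beur=\partial\cauchy$ is an isometry on each Sobolev space $H^m$. If $\nabla Z\in L^2(\C)$, then the Jacobian $|\partial Z|^2-|\dbar Z|^2$ has integral zero. Functions that represent logarithms of conductivities are always real.

Suppose that $|V(z)|\le C(1+|z|)^{-3}$. The equation $\dbar m=V\bar m$ has a unique continuous solution $m_\theta$ that tends to $e^{i\theta}$ at infinity, and
\begin{equation}\label{similar}
m_\theta=\exp\big(i\theta+\cauchy(V\bar m_\theta/m_\theta)\big),
\end{equation}
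see \cite{V,BU}. By uniqueness, $m_\theta=e^{i\theta}\mu_1+e^{-i\theta}\mu_2$, and we call $(\mu_1,\mu_2)$ the {\em normalized pair} of $V$. For $V=e_kq$ it is the solution of (\ref{system}). Since no $m_\theta$ vanishes, $\nu=\mu_2/\mu_1$ satisfies
\begin{equation}\label{ratio}
|\nu|<1,\qquad |\dbar\nu|\le|V|,\qquad|\dbar\log\mu_1|\le|V|.
\end{equation}
If potentials with a common bound $C(1+|z|)^{-3}$ converge weakly, then their solutions converge uniformly. This follows from (\ref{similar}), the Arzel\`a-Ascoli theorem, and uniqueness.

We will use the following known results. The map $\scat$ is a bijection of the Schwartz class that preserves the $L^2$ norm. If $s=\scat(q)$ and $x$ is fixed, then $(\mu_1,e_k\bar\mu_2)$, as a function of $k$, is the normalized pair of $e_k(x)\bar s(k)$, and $ke_k\bar\mu_2\to\bar q(x)$ as $k\to\infty$ \cite{BC,Su,P}.

A quasiconformal map of $\C$ is {\em principal} if it is conformal near infinity and equals $x+O(1/x)$ there. For $\theta=0,\pi/2$ we have $f_\theta=\exp(i\theta+k\varphi_\theta)$, where $\varphi_\theta$ is principal, is conformal off $\supp u$, and has distortion bounded in terms of $\|u\|_{L^\infty}$ \cite[Lemma 7.1]{AP}. Finally, $s_u$ determines $u$ \cite[Sections 5--8]{AP}. We only need that $s_u=0$ implies $u=0$.

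We say that $u_n\to u$ {\em in data} if $s_{u_n}\to s_u$ locally uniformly, and we use the corresponding topology. For a principal map $\Phi$, put $\sigma_\Phi=\det D\Phi\,(D\Phi^TD\Phi)^{-1}$. The next lemma combines the change of variables of \cite{ALP} with the approximation of anisotropic media by isotropic ones \cite{MS}. See \cite{FKR} for closely related results on boundary measurements. We use that $H$-convergence of uniformly elliptic symmetric matrices is compact, metrizable, and local, is implied by almost everywhere convergence, and is preserved by multiplication by a positive continuous function (see \cite{A}).

\begin{lemma}\label{lens}
Let $\Phi$ be a principal map.

a) Let $u_n$ be uniformly bounded and supported in a fixed disc. If $e^{2u_n}$ $H$-converges to $e^{2u\circ\Phi}\sigma_\Phi$, then $u_n\to u$ in data.

b) Suppose that $|\dbar\Phi|\le(\tanh\delta)^2|\partial\Phi|$ and that $\dbar\Phi$ is supported in a compact subset of an open set $U$. For each continuous, compactly supported $u$ there are $p_n\in C_c^\infty(U)$ with $|p_n|\le\delta$ such that $u\circ\Phi+p_n\to u$ in data.
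\end{lemma}

\begin{proof}
Write $\varphi_\theta=x+c_\theta/x+\cdots$, so that $s_u=k(c_0-c_{\pi/2})/2$. Let $k_n\to k$. The maps $\varphi_\theta$ for $(u_n,k_n)$ are bounded in $H^1_{loc}$, and a subsequence converges locally uniformly. If $k=0$, the boundedness of $c_\theta$ gives $s_{u_n}(k_n)\to0=s_u(0)$. Otherwise, let $f$ be the limit of the functions $f_\theta$. It solves the system in (\ref{cgo}) for the $H$-limit. Thus $f\circ\Phi^{-1}$ is the solution $f_\theta$ for $u$. Composition with $\Phi^{-1}$ changes $c_0$ and $c_{\pi/2}$ by the same amount, so $s_{u_n}(k_n)\to s_u(k)$. This proves a), and also the continuity of $s_u$.

In b), the eigenvalues of $\sigma_\Phi$ are $K^{\pm1}$ with $1\le K\le\cosh2\delta$. Fine layers with conductivities $e^{\pm2t}$ in equal proportions $H$-converge to a matrix with eigenvalues $(\cosh2t)^{\pm1}$, and the axes may be chosen freely. Approximate $\sigma_\Phi$ almost everywhere by piecewise constant matrices of this form, replace each piece by layers, and smooth. A diagonal sequence gives $p_n$ such that $e^{2p_n}$ $H$-converges to $\sigma_\Phi$. Now multiply by $e^{2u\circ\Phi}$ and apply a).
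\end{proof}

We call $W$ {\em symmetric} if $\bar kW(k)=-k\overline{W(-k)}$. This is the familiar symmetry of the data of a real conductivity, see \cite{LMSS}. It is preserved on multiplying by a real even function, or by $e^{i\phi}$ with $\phi$ real and odd.

\begin{lemma}\label{symm}
a) If $u$ is supported in $D(0,r)$, then $|s_u|\le r$ and $\bar s_u$ is symmetric.

b) Let $W$ be symmetric with $|W|\le C(1+|k|)^{-3}$, and let $n_\theta(k)$ be the solutions (\ref{similar}) for $V=e_k(x)W(k)$. There is a real number $u(x)$ with $n_0(0)=e^{u(x)}$ and $n_{\pi/2}(0)=ie^{-u(x)}$. For every $t>0$,
\begin{equation}\label{flux}
\im\frac1{2\pi}\int_0^{2\pi}n_0(te^{i\gamma})\,n_{\pi/2}(-te^{i\gamma})\,d\gamma=1 .
\end{equation}

c) If $W$ is also a Schwartz function, then $q=\scat^{-1}(\bar W)$ equals $\dbar u$, and $2\bar q(x)=\lim_{k\to\infty}k\log(in_0/n_{\pi/2})$.
\end{lemma}

\begin{proof}
In a) we may assume that $u$ is smooth, by Lemma \ref{lens}. The bound is the Schwarz lemma for $\nu$ on $|x|>r$. The form $\im(f_\theta(\cdot,k)\,df_\gamma(\cdot,-k))$ is closed. Its integral over a large circle gives
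$$
\re\Big[k\Big((a(k)+a(-k))e^{i(\theta+\gamma)}+s_u(k)e^{i(\gamma-\theta)}+s_u(-k)e^{i(\theta-\gamma)}\Big)\Big]=0
$$
for all $\theta$ and $\gamma$. The coefficient of $e^{i(\gamma-\theta)}$ gives the symmetry.

In b), let $n$ and $\tilde n$ be solutions and put $F(k)=n(k)\tilde n(-k)$. Symmetry gives
$$
k^{-1}\dbar F=2\re\big(k^{-1}V(k)\bar n(k)\tilde n(-k)\big).
$$
By the Cauchy-Pompeiu formula, the mean of $\im F$ on $|k|=t$ does not depend on $t$. This proves (\ref{flux}) and shows that $n_0(0)^2$ and $n_{\pi/2}(0)^2$ are real. Deforming $W$ linearly to zero, we find that $n_0(0)$ and $-in_{\pi/2}(0)$ are positive. Their product is one by (\ref{flux}).

In c), we have $(\mu_1,\mu_2)(x,0)=(\cosh u,\sinh u)$, and (\ref{system}) gives $\dbar e^u=qe^u$. The limit follows from $ke_k\bar\mu_2\to\bar q$.
\end{proof}

Note that $s_{-u}=-s_u$, and hence $(-u)_{\chi,R}=-u_{\chi,R}$.

Our basic tool is a version of the generating pairs of Bers \cite{Be}. A {\em frame} is a pair $(P,Q)$ of continuous functions in $H^1_{loc}$ with $|Q|<|P|$. It has {\em defect $f$ for $V$} if
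$$
\big|\dbar(cP+\bar cQ)-V\,\overline{(cP+\bar cQ)}\big|\le f|P|\qquad\mbox{for all constants $c$ with }|c|=1 .
$$
Let $\psi$ be a non-vanishing solution of $\dbar\psi=V\bar\psi$ on a disc or on $\C$. We define the {\em coordinate} $Z$ of $\psi$ by $\psi=e^ZP+e^{\bar Z}Q$. With $\nu=Q/P$, we have
\begin{equation}\label{coord}
\log(\psi/P)=Z+\log(1+\nu e^{-2i\im Z}),\qquad |\dbar Z|\le|\nu||\partial Z|+f ,
\end{equation}
where the inequality follows by applying $\dbar$ to the definition of $Z$. Consequently,
\begin{equation}\label{jac}
|\partial Z|^2-|\dbar Z|^2\ge(1-|\nu|)|\partial Z|^2-\frac{f^2}{1-|\nu|}.
\end{equation}

The point of the next lemma is that its constant does not depend on the potentials in $|x|<t$.

\begin{lemma}\label{stable}
Let $q$ and $\tilde q$ be Schwartz functions, and let $(\mu_1,\mu_2)$ solve (\ref{system}) for $q$ and $k$. Let $(P,Q)$ be a smooth frame on $\C$ that equals $e^{kx}(\mu_1,\mu_2)$ for $|x|\ge t$ and has defect $f$ for $\tilde q$. Suppose that $|Q/P|\le2/3$ wherever $f\neq0$ or $|x|\ge t$. Then
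$$
|\scat(\tilde q)(k)-\scat(q)(k)|\le C(t)E,\qquad E=\|f\|_{L^2}+\int_{|x|>t}(|q|+|\tilde q|)\,dx .
$$
\end{lemma}

\begin{proof}
Let $\tilde m_\theta$ be the solution for $e_k\tilde q$ and let $Z$ be the coordinate of $e^{kx}\tilde m_\theta$. We have $\nabla Z\in L^2$. Integrating (\ref{jac}) over $\C$ shows that the $L^2$ norm of $\nabla Z$ on $|x|>t$ is $O(E)$. Let $c$ be the mean of $Z$ on $t<|x|<2t$. By the Poincar\'e inequality and (\ref{coord}), the function
$$
G=\log(\tilde m_\theta/\mu_1)-c-\log(1+\nu e^{-2i\im c})
$$
has $L^2$ norm $O(E)$ on this annulus. By (\ref{ratio}), $\dbar G$ has $L^1$ norm $O(E)$ on $|x|>t$. Applying the Cauchy-Pompeiu formula outside a suitable circle in the annulus, we find that $G(\infty)$ and the coefficient of $1/x$ in $G$ are $O(E)$. The first statement gives $c=i\theta+O(E)$. The second then gives
$$
\tilde a-a+\big(\scat(\tilde q)(k)-\scat(q)(k)\big)e^{-2i\theta}=O(E),
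$$
where $a$ and $\tilde a$ are the coefficients of $1/x$ in $\mu_1$ and $\tilde\mu_1$. Subtract the cases $\theta=0$ and $\theta=\pi/2$.
\end{proof}

\begin{proposition}\label{back}
Let $w\in C_c^\infty(\C)$ be constant on $D(0,2r)$. For all $v\in C_c^\infty(D(0,r))$,
$$
|s_{w+v}(k)-s_v(k)|\le\frac{C(w,r)}{1+|k|}.
$$
\end{proposition}

\begin{proof}
By Lemma \ref{symm} a), we may assume that $|k|$ is large. Let $\psi_c=e^{kx}(c\mu_1+\bar c\mu_2)$ be the solutions for $q=\dbar v$, where $|c|=1$. On $|x|>r$ we have
$$
\psi_c=e^{k\varphi_0}\,\frac{c+\bar c\nu}{1+\nu},\qquad|\nu|\le\frac r{|x|},\qquad|\varphi_0'-1|\le\frac{r^2}{|x|^2-r^2},
$$
by the Schwarz lemma and the area theorem. On $|x|\ge2r$, the Cauchy estimates therefore give $\partial(\psi_c/(k\varphi_0'))=\psi_c+O(|e^{kx}\mu_1|/|k|)$, uniformly in $v$. Define a frame by
$$
cP+\bar cQ=\psi_c+\dbar w\;\overline{\psi_c/(k\varphi_0')} .
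$$
Its defect for $\dbar(w+v)$ is $O(1/|k|)$ and is supported in $\supp\dbar w$. Also, $|Q/P|\le1/2+O(1/|k|)$ on $|x|\ge2r$. Apply Lemma \ref{stable} with $t>2r$ so large that $D(0,t)$ contains $\supp w$.
\end{proof}

\section{A ring of scattering data}\label{ring}

We use $\kappa$ for a rescaled frequency and put $A=\{1<|\kappa|<2\}$. Fix a smooth radial function $a_0$ with $0\le a_0\le1$ that is positive exactly on $A$. The function $a_1=-a_0\kappa/|\kappa|$ is symmetric. The solution $n_0$ for the potential $\tau a_1$ is $\exp(2\tau\int_{|\kappa|}^\infty a_0(t)\,dt)$, which is exponentially large at the origin. We show that this survives perturbations that are small in the norm
$$
\|e\|_*=\|e\|_{L^2}+\|I_1|e|\|_{L^\infty}+\|e\|_{L^\infty(A)} .
$$

\begin{proposition}\label{peak}
There is a constant $\eta>0$ with the following property. Let $\tau\ge1/\eta$ and $|y|\le\eta$, and let $e$ be symmetric, bounded, and compactly supported, with $\|e\|_*\le\eta$. Then the solution for the potential $\tau(a_1+e)e_\kappa(\tau y)$ satisfies $\log n_0(0)\ge\eta\tau$.
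\end{proposition}

\begin{proof}
It suffices to prove $|\log n_0(0)|\ge\eta\tau$, since the sign is then found by deforming $(e,y)$ linearly to zero. If no $\eta$ works, there is a sequence along which $\tau\to\infty$, $y\to0$, $\|e\|_*\to0$, and $\log n_0(0)=o(\tau)$.

Let $n=n_\theta$ with $\theta=0$ or $\pi/2$, and put $\Theta=\arg n+\tau\im(\kappa y)$. By (\ref{similar}),
$$
h:=\tau^{-1}(\log n-i\theta)=\cauchy\big((a_1+e)e^{-2i\Theta}\big).
$$
Along a subsequence, $h$ converges uniformly to a function $h_\infty$ that is holomorphic off $\bar A$ and vanishes at infinity. Lemma \ref{symm} b) gives $\re h_\infty(0)=0$ for both values of $\theta$.

We first show that $h_\infty$ is real. Let $\beta=\im h$. Since the Jacobian of $h$ has integral zero,
$$
\int|\nabla\beta|^2=4\im\int\dbar h\,\partial\beta=4\im\int(a_1+e)e^{-2i\Theta}\partial\beta .
$$
We have $e^{-2i\Theta}\partial\beta=\frac i{2\tau}\partial(e^{-2i\Theta})+O(|y|)$. We integrate by parts in the term containing $a_1$ and obtain
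$$
\|\nabla\beta\|_{L^2}^2\le C(\tau^{-1}+|y|)+C\|e\|_{L^2}\|\nabla\beta\|_{L^2}.
$$
Thus $\nabla\beta\to0$ and $h_\infty$ is real. It is then locally constant off $\bar A$, and so it vanishes off $A$.

Next we show that $h_\infty<0$ on $|\kappa|=3/2$. Choose $\phi\in C_c^\infty(A)$ that is positive on this circle and satisfies $|\nabla\phi|\le a_0$. Suppose that $m=\max(h_\infty+\phi)>0$. Choose a non-negative $\xi\in C_c^\infty(A)$ that equals one near the set where $h_\infty+\phi\ge m/2$. The function $N=ne^{i\tau\im(\kappa y)}$ satisfies
$$
\dbar(N^2)=2\tau(a_1+e)|N|^2-\tau\bar yN^2 .
$$
Multiply by $-\xi e^{2\tau\phi}/\kappa$, integrate by parts, and take real parts. This gives
$$
\tau\int\xi\,\big(2a_0-2|e|-|y|-|\nabla\phi|\big)\frac{e^{2\tau(\re h+\phi)}}{|\kappa|}
\le\int|\nabla\xi|\,\frac{e^{2\tau(\re h+\phi)}}{|\kappa|}.
$$
The factor in parentheses on the left is eventually at least $a_0/2$ on $\supp\xi$. Hence the left side is at least $e^{\tau(2m-o(1))}$, while the right side is at most $e^{\tau(m+o(1))}$. This contradiction shows that $h_\infty\le-\phi$.

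We conclude that $n_0$ and $n_{\pi/2}$ both tend to zero uniformly on $|\kappa|=3/2$. This contradicts (\ref{flux}).
\end{proof}

\section{Hiding the ring}\label{hide}

In this section we fix $\delta>0$ and $\Lambda\ge2$, and constants may depend on both. We will add data in the region $|\kappa|>\Lambda^2$ to a small multiple of $a_1$, in such a way that the resulting $u$ satisfies $|u|\le\delta$.

Put $\kappa_0=\Lambda^2+3$, and let $X$ be the union of the closed discs of radius $d<1$ about $\pm\kappa_0$. We choose $d$ so that every harmonic function $v$ on $(\C\cup\{\infty\})\setminus X$ with values in $[0,\pi]$ satisfies
\begin{equation}\label{capacity}
|v(0)-v(\infty)|<\pi/4-\arctan e^{-2\delta}.
\end{equation}
This is possible by a normal families argument, since points are removable for bounded harmonic functions.

Let $b(\kappa)=i\kappa b_0(\kappa)$, where $b_0\neq0$ is smooth, real, odd, supported in $X$, and non-negative near $\kappa_0$. Then $b$ is even and symmetric, and $\int b\ne0$. The function $h_0=\cauchy b$ is odd, and it is not constant off $X$. Choose a real odd $\phi_0\in C_c^\infty$ that equals $\im h_0$ on $X$ and vanishes on $A$. For $0<\epsilon\le1$ and $\rho\ge1$, define the symmetric function
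$$
W=(\epsilon a_1+b)e^{2i\rho\phi_0}=\epsilon a_1+be^{2i\rho\phi_0}.
$$
The phase is chosen so that $e^{\rho h_0}$ is an exact solution for the potential $\rho be^{2i\rho\phi_0}$.

\begin{proposition}\label{hidden}
There are $\epsilon>0$ and $M>0$ such that, for all large $\rho$, there is $v_\rho\in C_c^\infty(D(0,3M))$ with
$$
|v_\rho|\le\delta,\qquad\|v_\rho\|_{H^1}\le C\rho,\qquad\sup_k\big|\overline{s_{v_\rho}(k)}-W(k/\rho)\big|\le C/\rho .
$$
\end{proposition}

Let $u_\rho$ be the function that Lemma \ref{symm} associates with $W(k/\rho)$. We will obtain $v_\rho$ by cutting off $u_\rho$. In the variable $\kappa=k/\rho$, the solutions $n_\theta$ have the potential $\rho We_\kappa(\rho x)$.

We will use WKB frames. The eikonal equation that occurs below is studied by Assainova, Klein, McLaughlin, and Miller \cite{AKMM}. Let $\phi$ be real, $|r|<1$, and $\dbar h=ar$. Direct differentiation shows that, for the potential $\rho ae^{2i\rho\phi}$,
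\begin{equation}\label{wkb}
\big(e^{\rho h},\,\bar re^{\rho\bar h+2i\rho\phi}\big)\quad\mbox{has defect}\quad
\big|\partial r+\rho\big(r(\partial h-2i\partial\phi)-\bar a\big)\big| .
\end{equation}

\begin{lemma}\label{tail}
There are $M$ and $C$, independent of $\epsilon$ and $\rho$, such that
$$
|u_\rho(x)|+|\nabla u_\rho(x)|\le C\rho^{-1}|x|^{-3},\qquad|x|\ge M .
$$
\end{lemma}

\begin{proof}
Take $a=\epsilon a_1+b$ and $\phi=\phi_0-\im(\kappa x)$, and put $T=-2i\partial\phi=x-2i\partial\phi_0$. For $m=2,3,4$, the space $H^m$ is an algebra, and for large $|x|$ multiplication by $1/T$ has norm $O(1/|x|)$ on it. For $g$ in a fixed ball of $H^m$, the contraction principle therefore gives a solution $r=r[g]$ of
$$
r\,(T+\beur(ar))=g .
$$
It is supported in $\supp g$. Both its norm and the Lipschitz constant of $g\mapsto r[g]$ are $O(1/|x|)$.

Let $r_0=r[\bar a]$ and $r_{j+1}=r[\bar a-\rho^{-1}\partial r_j]$ for $j=0,1$. Then
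$$
\|r_0\|_{H^4}\le\frac C{|x|},\qquad\|r_1-r_0\|_{H^3}\le\frac C{\rho|x|^2},\qquad\|r_2-r_1\|_{H^2}\le\frac C{\rho^2|x|^3}.
$$
The frame (\ref{wkb}) with $r=r_2$ and $h=\cauchy(ar_2)$ has defect $|\partial(r_2-r_1)|$, and $|r_2|\le1/2$. By (\ref{jac}), the coordinate $Z_\theta$ of $n_\theta$ satisfies $\|\nabla Z_\theta\|_{L^2}\le C\rho^{-2}|x|^{-3}$.

We have $Z_\theta=i\theta+\cauchy(\dbar Z_\theta)$, and $\dbar Z_\theta$ is supported in $\supp a$. Off this support, $\log(n_0/n_{\pi/2})=Z_0-Z_{\pi/2}$. Evaluate this at $\kappa=0$ and as $\kappa\to\infty$, and apply Lemma \ref{symm} b) and c). The second evaluation loses one factor of $\rho$, since $k=\rho\kappa$.
\end{proof}

For $|x|\le M$ the phase may be stationary on the ring, and this construction is not available. We replace it by a local result that makes no assumption about the potential outside a small disc. Let $D_t$ denote concentric discs whose radii are proportional to $t$.

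\begin{lemma}\label{clear}
Consider a sequence along which $\rho\to\infty$ and $\epsilon\to0$. Let $\psi$ and $\tilde\psi$ be non-vanishing solutions of $\dbar\psi=\rho\epsilon a_1\bar\psi$ on $D_3$, with $0<\arg(\tilde\psi/\psi)<\pi$. Suppose that $\rho^{-1}\log\psi$ converges uniformly to a holomorphic function $H$ whose derivative has no zeros. Then $\Delta\arg(\tilde\psi/\psi)\to0$ in the sense of distributions on $D_1$.
\end{lemma}

\begin{proof}
The main step is to find a WKB frame in which the coordinate of $\psi$ has bounded energy. Let $a=\epsilon\xi a_1$, where $\xi\in C_c^\infty(D_3)$ equals one on $D_2$. For $g$ in a small fixed ball about zero in $H^3(\C)$, the contraction principle gives a solution of
$$
r\,(H'+\partial g+\beur(ar))=\bar a
$$
that is supported in $\supp a$. Subtracting two such equations, we find
\begin{equation}\label{rbound}
\|r_g\|_{H^2}\le C\epsilon,\qquad\|r_g-r_{\tilde g}\|_{L^2}\le C\epsilon\|\nabla(g-\tilde g)\|_{L^2}.
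\end{equation}
Put $h_g=H+g+\cauchy(ar_g)$. Its gradient is uniformly bounded on $D_2$. On any subdisc of $D_2$ where $g$ is holomorphic, (\ref{wkb}) with $\phi=0$ gives a frame with defect $|\partial r_g|$. The coordinate $Z$ of $\psi$ in this frame satisfies
\begin{equation}\label{zeq}
|\dbar Z|\le C\epsilon|\partial Z|+|\partial r_g|,\qquad
Z+\rho h_g=\log\psi+\Gamma(r_g,\Theta).
\end{equation}
Here $\Theta=\arg\psi$ and $\Gamma(r,\Theta)=\log\big((1-\bar re^{-2i\Theta})/(1-|r|^2)\big)$. Since $\Gamma$ and $\partial_\Theta\Gamma$ are $O(|r|)$, the second relation implies
\begin{equation}\label{theta}
|\nabla\Theta|\le C(\rho+|\nabla Z|+|\nabla r_g|).
\end{equation}

Let $t_j=1+2^{-j}$. Starting from $g_0=0$, we construct functions $g_j$ that are holomorphic on $D_{t_j}$. Write $r_j=r_{g_j}$, let $Z_j$ be the corresponding coordinate, and put $E_j=\|\nabla Z_j\|_{L^2(D_{t_j})}$. The function $\rho^{-1}\log\psi-H$ and its $\dbar$ derivative tend to zero uniformly. Hence its gradient tends to zero in $L^2(D_2)$, and (\ref{zeq}) gives $E_0=o(\rho)$.

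If $E_j\le1$, we stop. Otherwise, let $F_j$ be the holomorphic function $Z_j-\cauchy(1_{D_{t_j}}\dbar Z_j)$ on $D_{t_j}$, with its mean subtracted. By (\ref{zeq}),
$$
\|\nabla(Z_j-F_j)\|_{L^2(D_{t_j})}\le C\epsilon E_j .
$$
Extend $F_j$ from $D_{t_{j+1}}$ to $\C$ by an operator that is bounded on both $H^1$ and $H^3$, uniformly in $j$. Add $\rho^{-1}$ times the extension to $g_j$ to obtain $g_{j+1}$. Interior estimates for holomorphic functions give
\begin{equation}\label{gstep}
\rho\|g_{j+1}-g_j\|_{H^1}\le CE_j,\qquad\rho\|g_{j+1}-g_j\|_{H^3}\le C4^jE_j .
\end{equation}
As long as $g_{j+1}$ remains in the small ball, we have on $D_{t_{j+1}}$
$$
Z_{j+1}=Z_j-F_j-\rho\,\cauchy\big(a(r_{j+1}-r_j)\big)+\Gamma(r_{j+1},\Theta)-\Gamma(r_j,\Theta).
$$
By (\ref{rbound}) and (\ref{gstep}), $\rho\|r_{j+1}-r_j\|_{L^2}\le C\epsilon E_j$. The gradient of the difference of the two terms containing $\Gamma$ is at most
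$$
C\big(|\nabla r_j|+|\nabla r_{j+1}|+|r_{j+1}-r_j||\nabla\Theta|\big).
$$
By (\ref{theta}) and the bound $|r_{j+1}-r_j|\le C\epsilon$, this has $L^2$ norm at most $C\epsilon E_j$. Thus $E_{j+1}\le C\epsilon E_j\le E_j/8$ once $\epsilon$ is small. The $H^3$ norms of the increments $g_{j+1}-g_j$ then sum to $O(E_0/\rho)=o(1)$. By induction all $g_j$ remain in the small ball, and the construction stops after finitely many steps.

In the final frame, $\|\nabla Z\|_{L^2(D_1)}\le1$. Let $\tilde Z$ be the coordinate of $\tilde\psi$. By (\ref{coord}),
\begin{equation}\label{diff}
\im\tilde Z-\im Z=\arg(\tilde\psi/\psi)+O(\epsilon).
\end{equation}
Hence $\beta=\im\tilde Z-c$ is bounded in $L^2(D_1)$ for suitable constants $c$. Multiply (\ref{jac}) for $\tilde Z$ by $\zeta^2$, where $\zeta\in C_c^\infty(D_1)$, and integrate the Jacobian $d\re\tilde Z\wedge d\beta$ by parts. We obtain
$$
\int\zeta^2|\nabla\tilde Z|^2\le C\int|\nabla\zeta|^2\beta^2+C\epsilon^2 .
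$$
The inequality in (\ref{zeq}) holds for both $Z$ and $\tilde Z$, so $\dbar Z$ and $\dbar\tilde Z$ tend to zero in $L^2_{loc}(D_1)$. The lemma now follows from (\ref{diff}).
\end{proof}

\begin{lemma}\label{small}
There is $\epsilon>0$ such that $\|u_\rho\|_{L^\infty}\le\delta$ for all large $\rho$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence with $\epsilon\to0$, $\rho\to\infty$, and points $x$ at which $|u_\rho(x)|>\delta$. By Lemma \ref{tail} we may assume that these points converge to some $x_\infty$. The functions $\psi_\theta=e^{\rho\kappa x}n_\theta$ solve $\dbar\psi=\rho W\bar\psi$. By (\ref{similar}), we may assume that $\rho^{-1}\log\psi_0$ converges locally uniformly to a function $H$. This function is holomorphic off $X$ and equals $\kappa x_\infty+o(1)$ at infinity.

We claim that $H$ is not constant off $X$. On the discs $D(\pm\kappa_0,1)$, use the normalized pair of $\rho be^{2i\rho\phi_0}$ as a frame. It has defect zero for $\rho W$ there, and its two components add up to $e^{\rho h_0}$. By (\ref{coord}), the coordinate $Z$ of $\psi_0$ is quasiregular, so $\im Z$ obeys the maximum and minimum principles \cite{AIM}. Also by (\ref{coord}), $\im Z$ differs from $\arg\psi_0-\rho\im h_0$ by at most $\pi$. In the limit, $\im(H-h_0)$ attains its extreme values over each of these discs on the boundary.

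Suppose that $H$ is constant off $X$. Then $H=0$ there. The function $\im(H-h_0)$ is harmonic off $X$ and vanishes at infinity. A non-zero extreme value would be attained off $X$, which the strong maximum principle excludes. Thus $\im h_0=0$ off $X$, contrary to the choice of $b$. This proves the claim.

It follows that $H'$ has finitely many zeros on $\bar A$. The functions $\arg(\psi_{\pi/4}/\psi_0)$ take values in $(0,\pi)$, are harmonic off $\bar A\cup X$, and equal $\pi/4$ at infinity. By Lemma \ref{symm} b), they equal $\arctan e^{-2u_\rho(x)}$ at the origin. Let $v$ be a weak-$*$ limit of these functions. Then
$$
|v(0)-v(\infty)|\ge\pi/4-\arctan e^{-2\delta}.
$$
By Lemma \ref{clear}, $v$ is harmonic off the union of $X$ and a finite set. The finite set is removable, and we have contradicted (\ref{capacity}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{hidden}]
Let $v_\rho=\zeta u_\rho$, where $\zeta\in C_c^\infty(D(0,3M))$ takes values in $[0,1]$ and equals one on $D(0,2M)$. The first bound is Lemma \ref{small}. The second follows from the Plancherel identity $\|\dbar u_\rho\|_{L^2}=\rho\|W\|_{L^2}$.

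For the third, let $q=\dbar u_\rho$ and $\tilde q=\dbar v_\rho$, and form $\nu=\mu_2/\mu_1$ for $q$ and any $k$. By (\ref{ratio}) and Lemma \ref{tail}, $\cauchy(1_{|x|>M}\dbar\nu)=O(1/\rho)$. The difference between $\nu$ and this function is holomorphic on $|x|>M$ and vanishes at infinity. The Schwarz lemma gives $|\nu|\le1/2+O(1/\rho)$ on $|x|\ge2M$. The frame $e^{kx}(\mu_1,\mu_2)$ has defect $2|q-\tilde q|$ for $\tilde q$. Apply Lemma \ref{stable} with $t=2M$, and use Lemma \ref{tail} once more.
\end{proof}

\section{Filling the domain}\label{fill}

Let $\filt_\Lambda$ be the set of filters with $|\chi|\le\Lambda$, with $\chi=0$ for $|k|\ge\Lambda$, and with $|\chi-1|\le\eta/20$ for $0<|k|\le2/\Lambda$. Every filter lies in $\filt_\Lambda$ for some integer $\Lambda\geq 2$. For fixed $R$ and a closed disc $D$, the quantity
$$
\inf\{u_{\chi,R}(x):\chi\in\filt_\Lambda,\ x\in D\}
$$
is continuous under convergence in data. This follows from the continuity of solutions under weak convergence of potentials. Also, uniform convergence with supports in a fixed disc implies convergence in data, by Lemma \ref{lens} a).

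We first add a rescaled copy of $v_\rho$ to a smooth background.

\begin{lemma}\label{add}
There is $c=c(\delta,\Lambda)>0$ with the following property. Let $w\in C_c^\infty$ be constant on $D(0,6M\lambda_0)$. For $0<\lambda\le\lambda_0$, put $u=w+v_\rho(\cdot/\lambda)$ and $R=\Lambda\rho/\lambda$. If $\rho/\log(2+\rho/\lambda)$ is large enough, depending on $w$, $\lambda_0$, $\delta$, and $\Lambda$, then
$$
u_{\chi,R}(x)\ge c\rho\quad(\chi\in\filt_\Lambda,\ |x|\le c\lambda),\qquad
\int_{R/\Lambda<|k|<2R/\Lambda}\frac{|s_u|^2}{|k|^2}\,dk\ge c\lambda^2 .
$$
\end{lemma}

\begin{proof}
The transform of $v_\rho(\cdot/\lambda)$ is $\lambda s_{v_\rho}(\lambda k)$. With $\kappa=\lambda k/\rho$, Propositions \ref{back} and \ref{hidden} give
$$
\overline{s_u(k)}=\lambda\big(W(\kappa)+E(\kappa)\big),\qquad|E(\kappa)|\le\frac C\rho+\frac C{\lambda+\rho|\kappa|}.
$$
This implies the bound for the integral.

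The factor $\chi(k/R)=\chi(\kappa/\Lambda)$ vanishes on $X$. In the variable $\kappa$, the potential in (\ref{method}) is therefore that of Proposition \ref{peak}, with
$$
\tau=\epsilon\rho,\qquad y=\frac x{\epsilon\lambda},\qquad e=(\chi(\kappa/\Lambda)-1)a_1+\epsilon^{-1}\chi(\kappa/\Lambda)E .
$$
The function $e$ is symmetric. Since $\|a_1\|_*\le10$, we have $\|e\|_*\le\eta/2+C\rho^{-1}\log(2+\rho/\lambda)$. Thus Proposition \ref{peak} applies.
\end{proof}

Translating $u$ by $x_0$ multiplies $s_u$ by $e_k(x_0)$ and translates $u_{\chi,R}$. The lemma therefore applies at any center. Next we arrange that the insertion does not disturb the data at lower frequencies.

\begin{proposition}\label{insert}
For $\delta>0$ and $\Lambda\ge2$ there is $c_0\in(0,1)$ with the following property. Let $u\in C_c^\infty$ be constant on $D(x_0,r)$. There are $p\in C_c^\infty(D(x_0,r))$ with $|p|\le\delta$, and $R>0$, such that $\tilde u=u+p$ satisfies
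\begin{equation}\label{goal}
\inf_{\chi\in\filt_\Lambda,\ |x-x_0|\le c_0r}\tilde u_{\chi,R}(x)>c_0rR,\qquad
\int_{R/\Lambda<|k|<2R/\Lambda}\frac{|s_{\tilde u}|^2}{|k|^2}\,dk>c_0r^2 .
\end{equation}
We may require that $R$ be arbitrarily large and that $\tilde u$ lie in any given neighborhood of $u$ in data.
\end{proposition}

\begin{proof}
Choose $\delta'\le\delta/3$ with $\tanh\delta'\le\tanh^2(\delta/3)$, and construct $v_\rho$ with $\delta'$ in place of $\delta$. After translating and dilating, we may assume that $x_0=0$ and $r=13M$.

Along a sequence $\rho\to\infty$, the functions $e^{2v_\rho}$ have an $H$-limit. By \cite{ALP}, this limit has the form $e^{2u_*\circ g}\sigma_g$, where $g$ is principal, is conformal on $|x|>3M$, and satisfies $|\dbar g|\le\tanh\delta'\,|\partial g|$. Since $W$ vanishes on the unit disc, Lemma \ref{lens} a) and Proposition \ref{hidden} give $s_{u_*}=0$. Hence $u_*=0$.

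By Koebe's theorem, $g$ maps $D(0,t)$ into $D(0,2t)$ for $t\ge3M$. Thus $u\circ g$ is smooth and is constant on $D(0,6M)$. By Lemma \ref{lens} a), $u\circ g+v_\rho\to u$ in data. By Lemma \ref{add} with $\lambda=1$, these functions eventually satisfy (\ref{goal}), with $c_0$ depending only on $\delta$ and $\Lambda$.

Fix a large $\rho$ and apply Lemma \ref{lens} b) with $\Phi=g^{-1}$. We find that $u\circ g+v_\rho$ is a limit in data of functions $u+v_\rho\circ g^{-1}+p_n$, where $p_n\in C_c^\infty(D(0,7M))$ and $|p_n|\le\delta/3$. The required conditions are open in data. Take $n$ large and let $p$ be a sufficiently fine mollification of $v_\rho\circ g^{-1}+p_n$.
\end{proof}

The constant $c_0$ may be very small. If we applied Proposition \ref{insert} only to disjoint discs, we would cover a small part of $\Omega$. To do better, we change variables between insertions.

A {\em scheme} consists of quasiconformal maps $F_0,\dots,F_N$ of $\C$ and compact subsets $E_1,\dots,E_N$ of the closed unit disc. Each $F_j$ is the identity outside the unit disc, and $F_0$ and $F_N$ are the identity. Each step $j$ is of one of two kinds.

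{\em Deformation.} The map $\Phi=F_{j-1}\circ F_j^{-1}$ satisfies $|\dbar\Phi|\le(\tanh\delta)^2|\partial\Phi|$ and is conformal off $F_j(E_j)$.

{\em Insertion.} We have $F_j=F_{j-1}$, the set $F_j(E_j)$ is a closed disc of radius $r_j$, and $E_j$ is disjoint from every other $E_i$.

We require that no point belong to more than two of the sets $E_j$. The {\em weight} of the scheme is the sum of $r_j^2$ over the insertions.

\begin{lemma}\label{scheme}
For each $\delta>0$ there are schemes of arbitrarily large weight.
\end{lemma}

The proof is in Appendix \ref{app}. We can now prove our two theorems.

\begin{proof}[Proof of Theorem \ref{main}]
Let $K\subset\Omega$ be a compact set of positive area, and let $\Lambda,n\ge2$ be integers. Let $G(K,\Lambda,n)$ be the set of $u\in C_0(\Omega)$ with the following two properties. First, $\int_{|k|>1}|s_u|^2|k|^{-2}\,dk>n$. Second, $K$ is covered by finitely many closed discs $D$ of radius less than $1/n$, for each of which there is $R>n$ with
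\begin{equation}\label{cover}
\inf_{\chi\in\filt_\Lambda,\ x\in D}u_{\chi,R}(x)>n\,\omega(R)/|D| .
\end{equation}
This set is open. Suppose that $u$ and $-u$ lie in $G(K,\Lambda,n)$ for all $\Lambda$ and $n$, and for all $K$ in a countable exhaustion of $\Omega$. Then a), b), and c) hold. By Baire's theorem, it suffices to show that each $G(K,\Lambda,n)$ is dense.

Fix $u_0\in C_c^\infty(\Omega)$ and $\delta>0$, and let $c_0$ be as in Proposition \ref{insert}. Choose a scheme whose weight exceeds both $36/c_0^2$ and $9n/(c_0|K|)$. Let $x_j$ be the centers of its discs. A disc of radius $c_0r_j/3$ contains a square whose side is a power of two and is at least $c_0r_j/6$. These squares have total area greater than one. Placing them in decreasing order of size, we can cover $[0,1]^2$. Thus there are $y_j$ with $|y_j|\le2$ such that
\begin{equation}\label{tile}
[0,1]^2\subset\bigcup_j\bar D(x_j/3+y_j,\,c_0r_j/3).
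\end{equation}

Choose a real $\beta\in C_c^\infty(\Omega)$ that equals one near $K$, and let $\ell>0$ be small. Let $\Pi$ be the set of points of $\ell{\bf Z}^2$ within distance $2\ell$ of $K$. After changing $u_0$ by $O(\ell)$, we may assume that it is constant on $D(z,2\ell/5)$ for each $z\in\Pi$. Copy the scheme into all the discs $D(z,\ell/3)$ simultaneously, and continue to write $F_j$ and $E_j$ for the resulting maps and sets. Choose small neighborhoods $U_j$ of $E_j$ whose closures have the same intersection properties as the $E_j$.

We construct $u_1,\dots,u_N\in C_c(\Omega)$ such that $u_j\circ F_j$ is locally constant near $E_i$ for each insertion $i>j$, and
\begin{equation}\label{induct}
|u_j\circ F_j-u_0|\le\delta\sum_{i\le j}1_{U_i}+Cj\sqrt\ell .
\end{equation}
Here $C$ depends only on $\beta$. Each operation below can be made arbitrarily small in data. We always make it so small that the finitely many inequalities (\ref{goal}) already obtained remain true.

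At a deformation, Lemma \ref{lens} b) gives
$$
u_j=u_{j-1}\circ F_{j-1}\circ F_j^{-1}+p,\qquad p\in C_c^\infty(F_j(U_j)),\quad|p|\le\delta .
$$
Thus $u_j\circ F_j=u_{j-1}\circ F_{j-1}+p\circ F_j$, and the induction hypotheses are preserved.

At an insertion, let $T(x)=x+\ell y_j\beta(x)$. This map preserves $\Omega$, has dilatation $O(\ell)$, and is a translation on a fixed neighborhood of $K$. Apply Lemma \ref{lens} b) with $\Phi=T^{-1}$, and then mollify very slightly. The term added by the lemma is $O(\sqrt\ell)$ and vanishes on a fixed neighborhood of $K$. The result is therefore constant on each of the discs
$$
D(z+\ell x_j/3+\ell y_j,\,\ell r_j/3),\qquad z\in\Pi .
$$
Apply Proposition \ref{insert} to these discs one at a time. Finally, apply Lemma \ref{lens} b) with $\Phi=T$, and call the result $u_j$. The difference $u_j-u_{j-1}$ consists of a term of size at most $\delta$ supported in $F_j(E_j)$, and an error $O(\sqrt\ell)$ that vanishes near $F_j(E_i)$ for the later insertions $i$. Again the induction hypotheses are preserved.

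In each application of Proposition \ref{insert}, we take $R>n$ so large that the first inequality in (\ref{goal}) implies (\ref{cover}). This is possible because $\omega(R)=o(R)$. We also take the annuli in (\ref{goal}) to be disjoint and contained in $|k|>1$.

By (\ref{tile}), the discs on which $u_N$ satisfies (\ref{cover}) cover $K$. Since $\Pi$ has at least $|K|/\ell^2$ points,
$$
\int_{|k|>1}\frac{|s_{u_N}|^2}{|k|^2}\,dk\ge\frac{c_0|K|}9\sum_jr_j^2>n .
$$
Thus $u_N\in G(K,\Lambda,n)$ when $\ell$ is small. By (\ref{induct}), $|u_N-u_0|\le2\delta+CN\sqrt\ell$, and $N$ does not depend on $\ell$. This proves density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sobolev}]
Fix a disc $D$ with $\bar D\subset\Omega$, integers $\Lambda,n\geq 2$, and a rational $p>0$. Consider the set of $u\in X_\alpha$ such that $\inf_{\chi\in\filt_\Lambda}\int_D\sigma_{\chi,R}^p\,dx>n$ for some $R>n$. This set is open, and we show that it is dense.

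The functions $w\in C_c^\infty(\Omega)$ that are constant near the center $x_0$ of $D$ are dense in $X_\alpha$. Given such a $w$ and $\delta>0$, let
$$
u=w+v_\rho((\cdot-x_0)/\lambda),\qquad\lambda=\rho^{-m},\qquad m>\alpha/(1-\alpha).
$$
We have $|u-w|\le\delta$. Interpolation between $L^2$ and $H^1$ gives $\|u-w\|_{H^\alpha}\le C\lambda^{1-\alpha}\rho^\alpha$, which tends to zero. By Lemma \ref{add},
$$
\int_D\sigma_{\chi,R}^p\,dx\ge\pi c^2\rho^{-2m}e^{2pc\rho},\qquad\|u_{\chi,R}\|_{L^2(D)}\ge c^2\rho^{1-m}.
$$
The first bound tends to infinity, which proves density. If $\alpha<1/2$, we may take $m<1$, and the same argument applies to the second quantity. Baire's theorem and the symmetry $u\mapsto-u$ complete the proof.
\end{proof}

\appendix
\section{Appendix: Schemes of large weight}\label{app}

We prove Lemma \ref{scheme}. The idea is to find one map that gains more area, on a set where it is conformal, than the area of the set where it is not conformal.

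Let $t=\frac14\tanh^2\delta$ and let $d>0$ be small. Define $g(x)=x+t\gamma(x)$, where
$$
\gamma(x)=\left\{\begin{array}{ll}
\bar x,&|x|\le d,\\
d^2/x,&d\le|x|\le1-d^2,\\
(1-|x|)/x,\qquad&1-d^2\le|x|\le1,\\
0,&|x|\ge1 .
\end{array}\right.
$$
The Lipschitz constant of $\gamma$ is at most two. Hence $g$ is bi-Lipschitz, and the dilatations of $g$ and $g^{-1}$ are at most $\tanh^2\delta$. The map $g$ is conformal off the set
$$
E=\{|x|\le d\}\cup\{1-d^2\le|x|\le1\},\qquad|E|\le3\pi d^2 .
$$
Let $A_+$ and $A_-$ be the parts of the annulus $d<|x|<1-d^2$ on which $\re x^2<0$ and $\re x^2>0$, respectively. Then
$$
|g(A_+)|=\int_{A_+}|1-td^2x^{-2}|^2\,dx\ge|A_+|+4td^2\log\frac{1-d^2}d .
$$
For small $d$, the last term exceeds $|E|$, and so $|A_-|+|g(A_+)|>\pi$. By the Vitali covering theorem, we may choose a finite disjoint family of closed discs in $A_-$ and another in $g(A_+)$, such that the squares of all their radii sum to a number $\Gamma_0>1$.

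Given a scheme of weight $S$, we build a new one in four stages.

{\em Stage 1.} Run a rescaled copy of the given scheme in each disc of the first family, one after another.

{\em Stage 2.} Deform from the identity to $g$, using the set $E$.

{\em Stage 3.} Run a rescaled copy in each disc of the second family. In these copies, replace each map $F_j$ by $F_j\circ g$ and each set $E_j$ by $g^{-1}(E_j)$.

{\em Stage 4.} Deform from $g$ to the identity, using the set $E$ again.

The replacements in Stage 3 do not change the maps $F_{j-1}\circ F_j^{-1}$ or the sets $F_j(E_j)$. The sets belonging to different copies lie in disjoint compact subsets of $A_-\cup A_+$, and the set $E$ is used twice. Thus we have a scheme, and its weight is $\Gamma_0S$. We start with the scheme consisting of one insertion in the closed unit disc. After $m$ repetitions we obtain the weight $\Gamma_0^m$, which proves the lemma.

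\end{document}
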